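\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\uf}{\mathfrak{u}}
\numberwithin{equation}{section}

\title{Irreducible representations of piecewise linear monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A representation theory is developed for monoids $S$ whose multiplication is piecewise linear on a subset of $\Z^d$. They include all monoids of integer tropical matrices, all monoids definable in Presburger arithmetic and all automatic monoids of polynomial growth. Over any field $K$, the image of $K[S]$ in every irreducible representation contains nonzero operators of finite rank, so simple modules are classified by their annihilators. If $K$ is algebraically closed, every simple module embeds in one of a collection of explicit modules, which form countably many families parametrized by tori. It follows that $K[S]$ is a Jacobson ring satisfying the Dixmier--Moeglin equivalence. Converse statements are proved for automatic monoids and for tropical matrices with real entries.
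\end{abstract}

\maketitle

\section{Introduction}

For a monoid $S$ and a field $K$, the irreducible representations of $S$ are the simple modules over the monoid algebra $K[S]$. If $S$ is finite, the Clifford--Munn--Ponizovski\u{\i} theory derives them from representations of the maximal subgroups \cite{steinberg}. The infinite monoids of algebraic combinatorics usually have no nontrivial idempotents or subgroups, and their algebras are often neither noetherian nor PI. Their representations have been studied one monoid at a time.

Kubat and Okni\'nski \cite{ko} constructed all irreducible representations of the Chinese monoid $C_n$ over an uncountable algebraically closed field, and found them to be monomial. Their proof rests on the description of the minimal primes of $K[C_n]$ in \cite{jo}, which also embeds $C_n$ in a product of copies of $\Z$ and of the bicyclic monoid $B=\langle p,q:qp=1\rangle$. The plactic monoid was treated in rank $3$ in \cite{ko3} and in rank $4$ in \cite{cko}, where irreducible representations that are not monomial appear. All these arguments depend on computations with the defining relations.

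These monoids are now known to belong to three much larger classes. The first consists of the monoids of matrices over the tropical semiring $\Z_{\max}=(\Z\cup\{-\infty\},\max,+)$. It contains $B$ \cite{im}, hence $C_n$, and also the plactic monoids \cite{jk} and the hypoplactic, stalactic, taiga, sylvester, Baxter and right patience sorting monoids \cite{cjkm} of every finite rank. The second consists of the monoids definable in Presburger arithmetic \cite{turaev}, together with their submonoids. The third consists of the automatic monoids of polynomial growth, such as the plactic monoids of types $A_n$, $B_n$, $C_n$, $D_n$ and $G_2$ \cite{cgm}. We are not aware of any earlier general result on the simple modules of monoids in any of these classes.

Our goal is a theory covering all three classes, over an arbitrary field. It uses no presentation. We assume only that $S$ is a subset of $\Z^d$ on which the right multiplications are piecewise affine, with finitely many linear parts and finitely many directions of walls (Definition~\ref{pl}). The monoid need not be finitely generated. The main result, Theorem~\ref{main}, says that for every simple module $V$ some element of $K[S]$ acts on $V$ as a nonzero operator of finite rank. Hence $V$ is determined by its annihilator. This is the algebraic form of the type~I property, which for discrete groups means being virtually abelian \cite{thoma}. If $K$ is algebraically closed, the theorem also embeds $V$ in a module $V(\sigma,G,\chi)$ of functionals on a transitive monomial representation. Here $(\sigma,G)$ runs over a countable set independent of $K$, the group $G$ is free abelian of rank at most $d$, and $\chi$ is a character of $G$. Each triple accounts for at most countably many simple modules. We do not claim a bijection between triples and simple modules.

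Two consequences can be stated without this notation. For tropical and Presburger monoids, every simple module over an algebraically closed field is a space of piecewise exponential functions on $S$ (Corollary~\ref{exp}). For all our monoids and all fields, $K[S]$ is a Jacobson ring of finite classical Krull dimension satisfying the Dixmier--Moeglin equivalence (Corollary~\ref{primes}). In Section~\ref{illustration} we show that polynomial growth cannot be dropped for automatic monoids, and that irrational entries cannot be allowed in tropical matrices.

Several ideas have antecedents. Our chain of ideals is analogous to the composition series of the Wiener--Hopf $C^*$-algebra of a polyhedral cone \cite{mr}. Germs of maps at generic points are a standard tool of model theory, and groups definable in Presburger arithmetic are known to be virtually abelian \cite{ov}. The modules $V(\sigma,G,\chi)$ play the role of the modules coinduced from maximal subgroups of a finite monoid. In the absence of idempotents, we reach the groups by a compactness argument (Lemmas~\ref{compact} and~\ref{rewrite}).

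\section{Background on piecewise linear monoids}\label{background}

Let $\mathcal F$ be a finite set of linear forms $\Z^d\to\Z$ and let $m\ge1$. For $c\ge0$, we say that $t,t'\in\Z^d$ lie in the same \emph{$c$-cell} if $t\equiv t'\pmod m$ and, for every $\ell\in\mathcal F$, the numbers $\ell(t),\ell(t')$ are equal, or both greater than $c$, or both less than $-c$. There are finitely many $c$-cells.

\begin{definition}\label{pl}
A monoid $S$ is \emph{piecewise linear} if its underlying set can be identified with a subset of some $\Z^d$ so that the following holds for suitable $\mathcal F$, $m$ and a finite set $\mathcal L\subseteq M_d(\Q)$. For every $s\in S$ there is $c\ge0$ such that, on the intersection of $S$ with each $c$-cell, the map $t\mapsto ts$ has the form $t\mapsto Lt+b$ with $L\in\mathcal L$ and $b\in\Q^d$.
\end{definition}

The property passes to submonoids, even to those with a different identity element. A \emph{Presburger set} is a subset of $\Z^d$ that is first order definable in $(\Z,+,<)$. A \emph{Presburger monoid} is a Presburger set with a monoid operation whose graph is a Presburger set. We use two classical facts \cite{cluckers}. Presburger sets are the Boolean combinations of sets given by integral linear inequalities and congruences. A function with Presburger graph is affine, with rational coefficients, on each part of a finite partition of its domain into Presburger sets.

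\begin{proposition}\label{presburger}
Submonoids of Presburger monoids are piecewise linear. In particular, so are all submonoids of $M_n(\Z_{\max})$.
\end{proposition}
\begin{proof}
In a Presburger monoid, $ts$ is given by one of finitely many expressions $Lt+L's+b$. The choice is decided by finitely many inequalities $\ell(t)+\ell'(s)\ge e$ and by the residues of $t$ and $s$ modulo some $m$. Take for $\mathcal F$ these forms $\ell$ and for $\mathcal L$ these matrices $L$. To see that $M_n(\Z_{\max})$ is a Presburger monoid, encode an entry $a\in\Z$ by $(a,1)$ and the entry $-\infty$ by $(0,0)$.
\end{proof}

A monoid $S$ is \emph{automatic} if there are a finite generating set $X$ and a regular language $\mathcal N\subseteq X^*$ mapping onto $S$ with the following property. For each $a\in X\cup\{1\}$, a finite automaton recognizes the pairs $(w,w')\in\mathcal N^2$ with $wa=w'$ in $S$, reading the two words simultaneously, the shorter one padded at the end. One may assume that $\mathcal N\to S$ is bijective \cite{crrt}. The encoding used below is standard for automatic structures of polynomial growth, see \cite{blumensath}.

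\begin{proposition}\label{automatic}
An automatic monoid without free subsemigroups of rank $2$ is piecewise linear and has polynomial growth.
\end{proposition}
\begin{proof}
Let $\mathcal N\to S$ be bijective. A regular language either contains a set $u\{v,v'\}^*u'$ with $v\ne v'$ of equal length, or is a finite union of sets $u_0v_1^*u_1\dotsm v_n^*u_n$ \cite{syzs}. In the first case $v,v'$ generate a free subsemigroup of $S$, so the second case holds. Allowing empty $v_j$, we use the same $n$ for all these sets. Encode a word in the $i$-th set by $(t_0,\dotsc,t_n)$, where $t_0=i$ and, for $j\ge1$, $t_j$ is the position at which the power of $v_j$ ends.

Call a set of integer tuples \emph{$m$-simple} if it is a Boolean combination of conditions $t_i\le b$, $t_i-t_j\le b$ and $t_i\equiv b\pmod m$. Such sets are closed under projections. Indeed, once all residues are fixed, the existence of an integer of given residue between given lower and upper bounds is a condition on the differences of the bounds.

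For a sufficiently divisible $m$ and all $a\in X\cup\{1\}$, the pairs of codes of words $w,w'$ with $wa=w'$ form an $m$-simple set. To see this, cut the padded pair $(w,w')$ at the positions listed in the two codes. Apart from an initial part of bounded length, each segment is periodic. The initial parts and the periods come from a finite list, and the choice among them is decided by $m$-simple conditions. Given these, the transition of the automaton along a segment depends only on its length, and for long segments only on the residue of the length modulo $m$.

Identify each element of $S$ with its lexicographically least code. By closure under Boolean operations and projections, the graph of every map $t\mapsto t'=ts$, $s\in S$, is $m$-simple. For fixed $s$, each $t'_j$ lies at bounded distance from $0$ or from some $t_i$. Otherwise a cluster of coordinates of $t'$, far from $0$ and from all other coordinates, could be shifted by $m$, giving a second value at $t$. Hence $ts$ is given by finitely many expressions $Lt+b$, with $L$ a matrix of zeros and ones, each valid on an $m$-simple set. So Definition~\ref{pl} holds with $\mathcal F=\{t_i,\,t_i-t_j\}$. The same bound shows that a product of $r$ generators has coordinates of size $O(r)$, whence the growth is polynomial.
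\end{proof}

Until the end of Section~\ref{irr} we fix a piecewise linear monoid $S\subseteq\Z^d$ and a field $K$, and we put $A=K[S]$.

Let $\uf$ be an ultrafilter on $S$, possibly principal. The phrase ``almost all $t$'' refers to $\uf$. The affine subspaces of $\Q^d$ containing almost all $t$ are closed under intersection, so there is a smallest one, $H$. Two affine maps on $H$ that agree at almost all $t$ are equal. For each $c$, one $c$-cell contains almost all $t$. So for each $s\in S$ there is a unique affine map $\gamma_s\colon H\to\Q^d$ with $\gamma_s(t)=ts$ for almost all $t$, and its linear part is the restriction of a member of $\mathcal L$. We call $\tau=(H,(\gamma_s)_{s\in S})$ the \emph{germ} of $\uf$. We write $H_\tau=H$, $\gamma_{\tau,s}=\gamma_s$ and $\dim\tau=\dim H$.

\begin{lemma}\label{finite}
For each affine subspace $H$ there are only finitely many germs $\tau$ with $H_\tau=H$.
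\end{lemma}
\begin{proof}
If $\ell\in\mathcal F$ is not constant on $H$, then by the minimality of $H$ it tends to $+\infty$ or to $-\infty$ along $\uf$. These signs, the subspace $H$ and the residue modulo $m$ of almost all $t$ determine, for each $c$, the $c$-cell containing almost all $t$. So they determine every $\gamma_s$.
\end{proof}

Let $\tau s$ be the germ of the image of $\uf$ under $t\mapsto ts$. The preimage in $H_\tau$ of a proper affine subspace of $\gamma_{\tau,s}(H_\tau)$ is proper. Hence
\begin{equation}\label{cocycle}
H_{\tau s}=\gamma_{\tau,s}(H_\tau),\qquad \gamma_{\tau,su}=\gamma_{\tau s,u}\circ\gamma_{\tau,s}\quad\text{for }u\in S.
\end{equation}
Thus $\tau s$ depends only on $\tau$ and $s$, and we get a right action of $S$ on germs with $\dim\tau s\le\dim\tau$. If $\gamma_{\tau,s}=\gamma_{\tau,s'}$ then $ts=ts'$ for almost all $t$, so $\tau s=\tau s'$ and $\gamma_{\tau,su}=\gamma_{\tau,s'u}$ for all $u\in S$.

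Collecting terms, we can write any $y\in A$ in a \emph{reduced form at $\tau$},
\begin{equation}\label{reduced}
y=y_0+c_1s_1+\dotsb+c_ns_n.
\end{equation}
Here $y_0$ is a linear combination of differences $s-s'$ with $\gamma_{\tau,s}=\gamma_{\tau,s'}$, the scalars $c_i$ are nonzero, and the maps $\gamma_{\tau,s_i}$ are distinct. These maps are determined by $y$. For almost all $t$ we have $ty=\sum c_i\,ts_i$ in $A$, with the elements $ts_i$ distinct. Put
\[r_\tau(y)=\max_i\dim\tau s_i,\]
where the maximum of the empty set is $-1$. By \eqref{cocycle} and the remarks following it,
\begin{equation}\label{rank}
r_\tau(y)\le\dim\tau,\quad r_\tau(y+y')\le\max\{r_\tau(y),r_\tau(y')\},\quad r_\tau(ys)\le r_\tau(y),\quad r_\tau(sy)=r_{\tau s}(y)
\end{equation}
for $y,y'\in A$ and $s\in S$. The last equality uses that $\gamma_{\tau,s}$ maps onto $H_{\tau s}$.

A \emph{chart} of dimension $k$ is a pair $\omega=(\tau,\kappa)$, where $\tau$ is a germ of dimension $k$ and $\kappa\colon\Q^k\to H_\tau$ is an affine bijection. We say that $\omega$ lies \emph{over} $\tau$. By Lemma~\ref{finite} there are countably many charts. Let $E_k$ be the $K$-space with the charts of dimension $k$ as a basis. By \eqref{cocycle}, the rule
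\[(\tau,\kappa)s=\begin{cases}(\tau s,\gamma_{\tau,s}\circ\kappa)&\text{if }\dim\tau s=k,\\0&\text{otherwise}\end{cases}\]
makes $E_k$ a right $A$-module. For $g\in\Q^k$, let $z^g\omega$ be obtained from $\omega$ by replacing $\kappa(\,\cdot\,)$ with $\kappa(\,\cdot+g)$. We call $\omega$ and $z^g\omega$ \emph{parallel}. This is a free action of $\Q^k$ commuting with $S$, so $E_k$ is also a free module over the commutative group algebra $\Lambda_k=K[\Q^k]$.

If $\omega$ lies over $\tau$ and $y$ is as in \eqref{reduced}, then $\omega y=\sum c_i\,\omega s_i$, and the nonzero $\omega s_i$ are distinct. Therefore the right ideal $\Ann(\omega)=\{y\in A:\omega y=0\}$ is given by
\begin{equation}\label{ann}
\Ann(\omega)=\{y\in A:r_\tau(y)<\dim\tau\}.
\end{equation}

\begin{lemma}\label{charts}
Let $\omega$ be a chart of dimension $k$.
\begin{enumerate}
\item The charts in $\omega S$ lying over a given germ fall into finitely many classes of parallel charts.
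\item The monoid $T_\omega=\{g\in\Q^k:z^g\omega\in\omega S\}$ is contained in a finitely generated subgroup of $\Q^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\omega=(\tau,\kappa)$ and let $\beta$ be the linear part of $\kappa$. A chart $\omega s$ has linear part $L\beta$ with $L\in\mathcal L$, and charts over the same germ with the same linear part are parallel. This gives (1). If $\omega s=z^g\omega$, then $\gamma_{\tau,s}$ is the translation by $\beta g$. It sends some point of $S$ into $S$, so $g\in\beta^{-1}(\Z^d)$. As $\beta$ is injective, this group is finitely generated.
\end{proof}

The last lemma of this section turns a condition on all germs into a finiteness statement.

\begin{lemma}\label{compact}
Let $k\ge0$ and $Y\subseteq A$. Suppose that for every germ $\tau$ there is $y\in Y$ with $r_\tau(y)\le k$. Then there are $y_1,\dotsc,y_n\in Y$ and a finite set $\mathcal T$ of germs of dimension $k$ such that, for every chart $\omega$ of dimension $k$, some $\omega y_l$ is a linear combination of charts lying over $\mathcal T$.
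\end{lemma}
\begin{proof}
Given $\uf$ with germ $\tau$, choose $y\in Y$ with $r_\tau(y)\le k$, and write it as in \eqref{reduced}. There is a set $X_\uf\in\uf$ such that for $t\in X_\uf$ the support of $ty$ lies in $\bigcup_iH_{\tau s_i}$. Finitely many of the sets $X_\uf$ cover $S$, since otherwise all their complements would belong to one ultrafilter. So there are $y_1,\dotsc,y_n\in Y$ and a finite family $\mathcal H$ of affine subspaces of dimension at most $k$ such that, for each $t\in S$, some $ty_l$ is supported in $\bigcup\mathcal H$. Let $\mathcal T$ consist of the germs $\tau$ of dimension $k$ with $H_\tau\in\mathcal H$. It is finite by Lemma~\ref{finite}.

Now let $\omega$ lie over the germ $\tau$ of an ultrafilter $\uf$. One index $l$ works for almost all $t$. Write $y_l$ in the reduced form \eqref{reduced} at $\tau$. Then $ts_i\in\bigcup\mathcal H$ for almost all $t$, so $H_{\tau s_i}$ is contained in a member of $\mathcal H$. If $\omega s_i\ne0$, then $H_{\tau s_i}$ has dimension $k$ and equals that member. Hence $\tau s_i\in\mathcal T$.
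\end{proof}

\section{Irreducible representations}\label{irr}

We begin with the structure of the algebra. Although $A$ need not satisfy a polynomial identity, it has a finite chain of ideals in which each factor is a sum of left ideals that do.

\begin{proposition}\label{chain}
The sets $I_k=\{y\in A:r_\tau(y)\le k\text{ for all germs }\tau\}$ form a chain of ideals
\[0=I_{-1}\subseteq I_0\subseteq\dotsb\subseteq I_d=A.\]
For all $k\ge0$ and $x\in I_k$ there are $N\ge1$ and a homomorphism of nonunital algebras $\theta\colon Ax\to M_N(\Lambda_k)$ such that $I_k\,x\ker\theta\subseteq I_{k-1}$.
\end{proposition}
\begin{proof}
By \eqref{rank}, the $I_k$ are ideals and $I_d=A$. At the germ of the principal ultrafilter of $1\in S$ all maps $\gamma_s$ are distinct, so $I_{-1}=0$. We first show that
\begin{equation}\label{drop}
\text{if }y\in A\text{ and }E_ky=0,\text{ then }I_ky\subseteq I_{k-1}.
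\end{equation}
Let $a\in I_k$ have reduced form $a_0+\sum c_is_i$ at a germ $\tau$. By \eqref{rank}, $r_\tau(ay)\le\max_ir_{\tau s_i}(y)$. We have $\dim\tau s_i\le k$. So $r_{\tau s_i}(y)<k$, by \eqref{rank} if $\dim\tau s_i<k$ and by \eqref{ann} if $\dim\tau s_i=k$. This proves \eqref{drop}.

Apply Lemma~\ref{compact} with $Y=\{x\}$. Then $E_kx$ lies in the span of the charts over a finite set $\mathcal T$. Choose one chart over each germ in $\mathcal T$, and let $E'$ be the $(\Lambda_k,A)$-subbimodule of $E_k$ they generate. Let $F$ be the span of the charts in $E'$ lying over $\mathcal T$. By Lemma~\ref{charts}(1), $F$ is a free $\Lambda_k$-module of finite rank $N$. Since $FAx\subseteq E'x\subseteq F$, the action on $F$ defines $\theta$. (If $F=0$, take $N=1$ and $\theta=0$.) An element $y\in\ker\theta$ kills the chosen charts, so by \eqref{ann} it kills all charts over $\mathcal T$. Thus $E_kxy=0$, and \eqref{drop} applies to $xy$.
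\end{proof}

For a prime ideal $P$ of $A$, call the least $k$ with $I_k\not\subseteq P$ the \emph{level} of $P$. If $x\in I_k\setminus P$, then primeness gives $x\ker\theta\subseteq P$. By the Amitsur--Levitzki theorem, the standard polynomial $\mathrm{St}_{2N}$ vanishes on $M_N(\Lambda_k)$. Hence
\begin{equation}\label{gpi}
x\,\mathrm{St}_{2N}(y_1,\dotsc,y_{2N})\in P\qquad\text{for all }y_1,\dotsc,y_{2N}\in Ax.
\end{equation}
In particular, $A/P$ has a nonzero left ideal satisfying a polynomial identity.

Next we construct the modules in which all simple modules will be found. Call a set of charts of dimension $k$ \emph{constructible} if it is a Boolean combination of sets of the forms
\[\{\omega:\omega s=0\},\qquad\{\omega:\omega s=\omega s'\},\qquad\{\omega:\omega s\text{ is parallel to }\rho\},\]
where $s,s'\in S$ and $\rho$ is a chart. There are countably many constructible sets, and they are invariant under $\Q^k$. Functions on charts are always extended linearly, so they vanish at $0$.

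Let $\sigma$ be a chart of dimension $k$, let $G$ be a finitely generated subgroup of $\Q^k$, and let $\chi\colon G\to K^\times$ be a character. Let $\Omega$ be the set of charts of the form $z^g\sigma s$ with $g\in G$ and $s\in S$. Define
\[f(\omega)=\begin{cases}\chi(g)&\text{if }\omega=z^g\sigma\text{ with }g\in G,\\0&\text{for all other charts }\omega.\end{cases}\]

\begin{proposition}\label{modules}
Let $V(\sigma,G,\chi)$ be the $K$-space of functions on $\Omega$ spanned by the functions
\[\omega\longmapsto 1_Z(\omega)f(\omega s),\qquad Z\text{ constructible},\ s\in S.\]
Then $(u\psi)(\omega)=\psi(\omega u)$, for $u\in S$, makes it a left $A$-module with the following properties.
\begin{enumerate}
\item Its elements satisfy $\psi(z^g\omega)=\chi(g)\psi(\omega)$ for $g\in G$. It is a submodule of the dual of a monomial right $A$-module in which any basis line can be mapped onto any other by an element of $S$.
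\item It has at most countably many pairwise nonisomorphic simple submodules.
\item Each of its elements takes values in a finitely generated subring of $K$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $Z$ is constructible then so is $\{\omega:\omega u\in Z\}$, so we get a module. The equivariance in (1) is inherited from $f$. Every $\psi$ vanishes on the set $\Omega_0$ of those $\omega\in\Omega$ for which $\omega S$ contains no chart $z^g\sigma$ with $g\in G$. So $\psi$ is a functional on the quotient of the right module $K\Omega$ by the span of $\Omega_0$ and of all $z^g\omega-\chi(g)\omega$. This quotient has one basis line for each $G$-orbit in $\Omega\setminus\Omega_0$. Each of these lines is an image of the line of $\sigma$ and can be mapped back onto it. This proves (1). The module has countable dimension, and a sum of pairwise nonisomorphic simple submodules is direct, which gives (2). Finally, (3) holds because $G$ is finitely generated.
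\end{proof}

In the next three lemmas $V$ is a simple left $A$-module and $0\ne v\in V$.

\begin{lemma}\label{rewrite}
There exist $k\ge0$, pairwise nonparallel charts $\sigma_1,\dotsc,\sigma_N$ of dimension $k$, and $y_1,\dotsc,y_n\in A$ with $y_lv=v$ for all $l$, such that:
\begin{enumerate}
\item $\Ann(\sigma_i)V\ne V$ for some $i$;
\item for every chart $\omega=z^g\sigma_is$, with $g\in\Q^k$, $1\le i\le N$ and $s\in S$, some $\omega y_l$ lies in $F=\bigoplus_j\Lambda_k\sigma_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a germ \emph{essential} if $\Ann(\omega)V\ne V$ for a chart $\omega$ over it. By \eqref{ann} the choice of $\omega$ is irrelevant. The germ of the principal ultrafilter of $1$ is essential, since its annihilator is zero. Let $k$ be the largest dimension of an essential germ, and let $Y=\{y\in A:yv=v\}$.

We prove by induction on $\dim\tau$ that for every germ $\tau$ there is $y\in Y$ with $r_\tau(y)\le k$. If $\dim\tau\le k$, take $y=1$. Otherwise $\tau$ is not essential. For a chart $\omega$ over $\tau$ we then have $V=\Ann(\omega)Av=\Ann(\omega)v$. So there is $y\in Y$ with $r_\tau(y)<\dim\tau$. Write it as in \eqref{reduced}, so that $\dim\tau s_i<\dim\tau$ for all $i$. By induction there are $a_i\in Y$ with $r_{\tau s_i}(a_i)\le k$. Then
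\[y'=y_0+\sum_ic_is_ia_i\]
satisfies $y'v=yv=v$, and $r_\tau(y')\le k$ by \eqref{rank}.

Lemma~\ref{compact} now gives $y_1,\dotsc,y_n\in Y$ and a finite set $\mathcal T$. Enlarge $\mathcal T$ by an essential germ of dimension $k$, and let $\sigma_1$ be a chart over this germ. By Lemma~\ref{charts}(1), the charts in $\sigma_1S$ lying over $\mathcal T$ form finitely many classes of parallel charts. Representatives $\sigma_1,\dotsc,\sigma_N$ of these classes have the required properties.
\end{proof}

Fix these data. Let $s\in S$ with $\sigma_is\ne0$, and let $l$ satisfy $\sigma_isy_l\in F$. Expanding in the basis of charts, we get
\begin{equation}\label{expand}
\sigma_isy_l=\sum_uc_u\,\sigma_iu,\qquad\text{and so}\qquad sv=sy_lv\equiv\sum_uc_u\,uv\pmod{\Ann(\sigma_i)V}.
\end{equation}
Here $c_u\in K$, and $u$ runs over finitely many elements of $S$ such that $\sigma_iu$ is parallel to one of the $\sigma_j$.

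Let $R\subseteq M_N(\Lambda_k)$ be the $K$-span of those $z^ge_{ij}$ for which $z^g\sigma_j\in\sigma_iS$, where the $e_{ij}$ are the matrix units. It is a subalgebra containing all $e_{ii}$. Put
\[D=\bigoplus_{i=1}^ND_i,\qquad D_i=V/\Ann(\sigma_i)V.\]
If $\sigma_is=z^g\sigma_j$, then $s\Ann(\sigma_j)\subseteq\Ann(\sigma_i)$, so multiplication by $s$ induces a map $D_j\to D_i$. It depends only on $z^ge_{ij}$, because two choices of $s$ differ by an element of $\Ann(\sigma_i)$. This makes $D$ a left $R$-module with $e_{ii}D=D_i$. Let $v_i$ be the class of $v$ in $D_i$.

\begin{lemma}\label{quotient}
The $R$-module $D$ has a simple quotient $W$. It has finite dimension over $K$, and $\dim_Ke_{ii}W\le1$ for all $i$ if $K$ is algebraically closed. Moreover, $\dim_K\End_A(V)<\infty$.
\end{lemma}
\begin{proof}
The module $D$ is nonzero by Lemma~\ref{rewrite}(1). The space $D_i$ is spanned by the classes of the vectors $sv$ with $\sigma_is\ne0$, so \eqref{expand} shows that $v_1,\dotsc,v_N$ generate $D$. Hence $W$ exists.

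A nonzero $e_{ii}W$ is a simple module over $e_{ii}Re_{ii}\cong K[T_{\sigma_i}]$, so it is a residue field of this commutative algebra. The elements of $T_{\sigma_i}$ with nonzero image form a submonoid. The group it generates is finitely generated by Lemma~\ref{charts}(2), and the group algebra of that group maps onto the residue field. By Hilbert's Nullstellensatz the field is finite over $K$. This proves the assertions on $W$.

The annihilator $\mathfrak a$ of $W$ has finite codimension in $R$. So $D/\mathfrak aD$ is nonzero and of finite dimension over $K$. The division algebra $\End_A(V)$ acts on $D$ and commutes with $R$. Hence $D/\mathfrak aD$ is a nonzero vector space over it, and the last assertion follows.
\end{proof}

\begin{lemma}\label{embed}
If $K$ is algebraically closed, then $V$ embeds in some $V(\sigma,G,\chi)$.
\end{lemma}
\begin{proof}
Renumber the charts so that $e_{11}W=K\varepsilon\ne0$, and put $\sigma=\sigma_1$. Define $w\colon V\to K$ by letting $w(v')\varepsilon$ be the image of $v'$ under $V\to D_1\to e_{11}W$. This is a nonzero functional vanishing on $\Ann(\sigma)V$.

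For $g\in T_\sigma$ write $z^ge_{11}\varepsilon=\chi_0(g)\varepsilon$. Let $G$ be the group generated by the submonoid $T'=\{g\in T_\sigma:\chi_0(g)\ne0\}$. It is finitely generated, and $\chi_0|_{T'}$ extends to a character $\chi$ of $G$. If $g\in T_\sigma\cap G$, then $g+g'\in T'$ for some $g'\in T'$, so $g\in T'$. Hence the function $f$ attached to $(\sigma,G,\chi)$ satisfies
\begin{equation}\label{eigen}
z^ge_{11}\varepsilon=f(z^g\sigma)\varepsilon\qquad\text{for all }g\in T_\sigma.
\end{equation}

Since $W=R\varepsilon$, the image of $v_j$ in $W$ is $\xi_je_{j1}\varepsilon$ for some $\xi_j\in\Lambda_k$ with $\xi_je_{j1}\in R$. By the definition of $R$, there is $b_j\in A$ with $\sigma_jb_j=\xi_j\sigma$. Put $\eta(\omega)=f(\omega b_j)$ if the chart $\omega$ is parallel to $\sigma_j$, and $\eta(\omega)=0$ if it is parallel to none of the $\sigma_j$. If $u\in S$ and $\sigma u=z^g\sigma_j$, then \eqref{eigen} gives
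\begin{equation}\label{eta}
w(uv)\varepsilon=z^ge_{1j}\,\xi_je_{j1}\varepsilon=f(z^g\xi_j\sigma)\varepsilon=\eta(\sigma u)\varepsilon.
\end{equation}

Let $Z_l$ be the set of charts $\omega$ for which $l$ is the least index with $\omega y_l\in F$. Whether $\omega y_l\in F$ depends only on which of the $\omega s$, for $s$ in the support of $y_l$, are zero, which coincide, and which are parallel to some $\sigma_j$. So the sets $Z_l$ are constructible. They cover $\Omega$ by Lemma~\ref{rewrite}(2). Define
\[\psi(\omega)=\eta(\omega y_l)\qquad\text{for }\omega\in\Omega\cap Z_l.\]
Expanding the $y_l$ and the $b_j$ shows that $\psi\in V(\sigma,G,\chi)$. By \eqref{expand} and \eqref{eta} we have $\psi(\sigma s)=w(sv)$ whenever $\sigma s\ne0$, and both sides vanish if $\sigma s=0$. Hence $(y\psi)(\sigma s)=w(syv)$ for all $y\in A$ and $s\in S$. By equivariance, $y\psi=0$ if and only if $w(Ayv)=0$. As $V$ is simple and $w\ne0$, this means that $yv=0$. Therefore $A\psi\cong Av=V$.
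\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $S$ be a piecewise linear monoid, for instance a submonoid of $M_n(\Z_{\max})$, a submonoid of a Presburger monoid, or an automatic monoid of polynomial growth. Let $K$ be a field and let $V$ be a simple left $K[S]$-module. Then:
\begin{enumerate}
\item $\End_{K[S]}(V)$ has finite dimension over $K$, and some element of $K[S]$ acts on $V$ as a nonzero operator of finite rank;
\item every simple left $K[S]$-module with the same annihilator as $V$ is isomorphic to $V$;
\item if $K$ is algebraically closed, $V$ is isomorphic to a submodule of one of the modules $V(\sigma,G,\chi)$ of Proposition~\ref{modules}.
\end{enumerate}
\end{theorem}
\begin{proof}
The examples are covered by Propositions~\ref{presburger} and~\ref{automatic}, and (3) is Lemma~\ref{embed}. By Lemma~\ref{quotient}, $\Delta=\End_A(V)$ has finite dimension over $K$.

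Let $P$ be the annihilator of $V$, and take $x\notin P$ and $N$ as in \eqref{gpi}. Suppose that $u_1,\dotsc,u_r\in V$ and that $xu_1,\dotsc,xu_r$ are independent over $\Delta$. By the density theorem, every $K$-linear endomorphism of $U=\sum Ku_i$ is induced by an element of $Ax$. Since $x$ is injective on $U$, \eqref{gpi} shows that $\mathrm{St}_{2N}$ vanishes on $M_r(K)$. This algebra has no identity of degree less than $2r$, so $r\le N$. Thus $0<\dim_\Delta xV\le N$, which proves (1).

By density again, some $e\in A/P$ acts as a projection of rank one over $\Delta$. Then $(A/P)e\cong V$ is a minimal left ideal. If $V'$ is any faithful simple $A/P$-module, choose $v'\in V'$ with $ev'\ne0$. The map $(A/P)e\to V'$, $a\mapsto av'$, is an isomorphism. This proves (2).
\end{proof}

Parts (1) and (2) pass to homomorphic images of $S$. They also show that every simple homomorphic image of $K[S]$ has finite dimension. In the Presburger case, part (3) has a more concrete form. Call a function on $S\subseteq\Z^d$ \emph{piecewise exponential} if it is a linear combination of functions
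\[s=(s_1,\dotsc,s_d)\longmapsto1_Y(s)\,\lambda_1^{s_1}\dotsm\lambda_d^{s_d},\]
where $Y$ is a Presburger set and $\lambda_i\in K^\times$.

\begin{corollary}\label{exp}
Let $S$ be a submonoid of a Presburger monoid $M$, and let $K$ be algebraically closed. Then every simple left $K[S]$-module is isomorphic to a space of piecewise exponential functions on $S$, on which $S$ acts by right translations.
\end{corollary}
\begin{proof}
The map $\psi\mapsto(s\mapsto\psi(\sigma s))$ embeds $V(\sigma,G,\chi)$ in the module of functions on $S$. We show that its image consists of piecewise exponential functions.

Let $\sigma$ lie over the germ $\tau$ of $\uf$. Along $\uf$, every integral linear form is constant or tends to $\pm\infty$, and all residues are constant. So for each $u\in S$ there is a finite partition of $M$ into Presburger sets such that, for $s\in S$ in a given part,
\[\gamma_{\tau,su}(t)=Lt+L's+b\]
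with $L,L',b$ fixed. Refining the partition by congruences, we may assume that the residue of $tsu$ modulo $m$, for almost all $t$, is the same throughout the part. By the proof of Lemma~\ref{finite}, within the part the germ $\tau su$ is then determined by $H_{\tau su}$.

It follows that the conditions $\sigma su=0$, $\sigma su=\sigma su'$ and ``$\sigma su$ is parallel to $\rho$'' define intersections of $S$ with Presburger sets. Moreover, where $\sigma su=z^g\sigma$, the vector $g$ is an affine function of $s$ on each part. So $g\in G$ is a Presburger condition too. Finally, $\chi$ extends to $\Q^k$ because $K^\times$ is divisible, and so $\chi(g)$ is a constant multiple of an exponential in $s$.
\end{proof}

We turn to prime ideals. We need Martindale's theorem \cite{martindale} in the following form. Let $\bar A$ be a prime ring with a nonzero left ideal satisfying a polynomial identity, so that $\bar A$ satisfies a generalized polynomial identity. Let $C$ be its extended centroid. Then the central closure $\bar AC$ has a minimal left ideal, and $x\bar ACx$ has finite dimension over $C$ for every $x$ in the socle of $\bar AC$.

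\begin{corollary}\label{primes}
Let $S\subseteq\Z^d$ be a piecewise linear monoid and let $K$ be any field.
\begin{enumerate}
\item Every prime ideal of $K[S]$ is an intersection of primitive ideals. Hence in every homomorphic image of $K[S]$ the Jacobson radical equals the prime radical, and is locally nilpotent.
\item For a prime ideal $P$ the following are equivalent: $P$ is primitive; the primes strictly containing $P$ have intersection larger than $P$; the extended centroid of $K[S]/P$ is algebraic over $K$.
\item Every chain of prime ideals has length at most $d(d+3)/2$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Let $P$ be prime, let $C$ be the extended centroid of $A/P$, and let $\bar C$ be its algebraic closure. By \eqref{gpi} and Martindale's theorem there is a simple $C[S]$-module $U$ whose annihilator in $A$ is $P$. Let $V$ be a simple quotient of the cyclic $\bar C[S]$-module $\bar C\otimes_CU$. Over $C[S]$ it is a direct sum of copies of $U$, so its annihilator in $A$ is also $P$.

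By Theorem~\ref{main}(1) and density, some $x\in\bar C[S]$ acts on $V$ as a projection of rank one. Define a functional $\phi$ on $\bar C[S]$ by the equality of operators $xax=\phi(a)x$. Then
\begin{equation}\label{phi}
\phi(1)=1,\qquad\phi(axb)=\phi(a)\phi(b),\qquad P=\{y\in A:\phi(SyS)=0\}.
\end{equation}
By Theorem~\ref{main}(3) and Proposition~\ref{modules}(3), there are $0\ne v\in V$ and a functional $w\ne0$ on $V$, namely evaluation at $\sigma$, such that $w(Sv)$ lies in a finitely generated ring. Replacing $v$ and $w$ by translates under $S$, we may assume that $w(xv)\ne0$. Then $\phi(s)=w(xsxv)/w(xv)$. So $\phi(S)$ and the coefficients of $x$ lie in a finitely generated $K$-subalgebra $C_0$ of $\bar C$.

Let $\mathfrak n$ be a maximal ideal of $C_0$. Then $K'=C_0/\mathfrak n$ is finite over $K$. Let $x'$ and $\phi'$ be the reductions of $x$ and $\phi$, and consider the proper left ideal $J=\{b\in K'[S]:\phi'(Sb)=0\}$. By \eqref{phi}, $x'ab-\phi'(ab)\in J$ for all $a,b\in K'[S]$. So $J$ is maximal. The simple module $U'=K'[S]/J$ has annihilator
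\[P_{\mathfrak n}=\{y\in A:\phi(SyS)\subseteq\mathfrak n\}\]
in $A$. Being finitely generated over $A$, it has a simple quotient as an $A$-module, with annihilator $Q\supseteq P_{\mathfrak n}$. Now $QU'$ is a proper $K'[S]$-submodule, so $QU'=0$. Thus $P_{\mathfrak n}=Q$ is primitive. The maximal ideals of the affine domain $C_0$ have zero intersection, so $P=\bigcap_{\mathfrak n}P_{\mathfrak n}$.

(2) If $C$ is algebraic over $K$, then $C_0$ is a field and $P=P_{(0)}$ is primitive. If the primes strictly containing $P$ have intersection larger than $P$, then $P$ is primitive by (1). Conversely, let $P$ be primitive, and let $e$ be as in the proof of Theorem~\ref{main}. Then $e$ lies in every nonzero ideal of $A/P$, which gives the second condition. Each $c\in C$ multiplies some nonzero ideal into $A/P$. So $c\mapsto ce$ embeds $C$ in $e(A/P)e$, which has finite dimension over $K$.

(3) It suffices to show that a chain $P_0\subsetneq\dotsb\subsetneq P_r$ of primes of level $k$ has $r\le k$. Choose $x\in I_k\setminus P_r$ and put $Q_i=\{y\in Ax:xy\in P_i\}$. These are proper ideals of $Ax$ containing $\ker\theta$. They are prime, since $xy,xy'\notin P_i$ implies $xyAxy'\not\subseteq P_i$. They are distinct, since $xP_{i+1}x\not\subseteq P_i$. The algebra $\theta(Ax)\subseteq M_N(\Lambda_k)$ is PI and has Gelfand--Kirillov dimension at most $k$. For a PI algebra this dimension bounds the length of chains of primes \cite[Chapter~3]{kl}. So $r\le k$.
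\end{proof}

\section{Illustration of the main theorem and of its limits}\label{illustration}

We first carry out the construction in the smallest interesting case.

\begin{example}
Identify $p^iq^j\in B$ with $(i,j)$. Right multiplication by $q$ sends $(i,j)$ to $(i,j+1)$. Right multiplication by $p$ sends it to $(i,j-1)$ if $j>0$, and to $(i+1,0)$ if $j=0$. Definition~\ref{pl} holds with $\mathcal F=\{j\}$, $m=1$ and $\mathcal L=\{1\}$.

There is one germ of dimension $2$. For its identity chart $\sigma$ we have $\sigma q=z^{(0,1)}\sigma$ and $\sigma p=z^{(0,-1)}\sigma$. With $G=0\times\Z$ and $\lambda=\chi(0,1)$, the module $V(\sigma,G,\chi)$ has dimension one, with $q$ acting as $\lambda$ and $p$ as $\lambda^{-1}$.

For each $j\ge0$, the line with second coordinate $j$ carries one germ, with a chart $\sigma_j$ given by $i\mapsto(i,j)$. We have $\sigma_jq=\sigma_{j+1}$, $\sigma_{j+1}p=\sigma_j$ and $\sigma_0p=z^1\sigma_0$. The module $V(\sigma_0,0,1)$ has as a basis the indicator functions $e_j$ of the charts $\sigma_j$, and
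\[pe_j=e_{j+1},\qquad qe_{j+1}=e_j,\qquad qe_0=0.\]
This is the classical faithful simple $K[B]$-module, on which the construction in \cite{ko} is modelled. The element $1-pq\in I_1$ acts on it with rank one.
\end{example}

For automatic monoids, Proposition~\ref{chain} has a converse.

\begin{corollary}
For an automatic monoid $S$ and a field $K$ the following are equivalent:
\begin{enumerate}
\item $S$ has polynomial growth;
\item $S$ has no free subsemigroup of rank $2$;
\item $S$ is piecewise linear;
\item every prime homomorphic image of $K[S]$ has a nonzero left ideal satisfying a polynomial identity.
\end{enumerate}
\end{corollary}
\begin{proof}
Clearly (1) implies (2). By Proposition~\ref{automatic}, (2) implies (1) and (3). By \eqref{gpi}, (3) implies (4). Assume (4), and suppose that $a,b\in S$ freely generate a subsemigroup, with linear span $\Phi$. Let $P$ be an ideal of $K[S]$ maximal subject to $P\cap\Phi=0$. It is prime because $\Phi$ is a domain. By Martindale's theorem, the socle of the central closure of $K[S]/P$ meets $K[S]/P$ in a nonzero ideal. By maximality, this ideal contains the image of some $0\ne x\in\Phi$. So $x\Phi x$ satisfies a polynomial identity. But in the degree-lexicographic order, $xax$ and $xbx$ have distinct leading words of equal length, so they generate a free algebra. This contradiction proves (2).
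\end{proof}

For tropical matrices, the admissible entries can be determined exactly. The counterexample below is an algebraic version of the Toeplitz algebras of dense subgroups of $\mathbb R$ studied by Douglas \cite{douglas}.

\begin{corollary}
Let $\Gamma$ be a subgroup of $\mathbb R$, let $n\ge2$, and let $K$ be a field. Part (1) of Theorem~\ref{main} holds for all finitely generated submonoids of $M_n(\Gamma_{\max})$ if and only if any two elements of $\Gamma$ are linearly dependent over $\Q$.
\end{corollary}
\begin{proof}
If any two elements are dependent, the finite entries of a finitely generated submonoid lie in a cyclic group, and Theorem~\ref{main} applies. Otherwise $\Gamma$ contains a dense subgroup $\Gamma'=\Z\alpha+\Z\beta$, and it suffices to treat $n=2$. Let $U$ have basis $\{e_x:x\in\Gamma',\ x\ge0\}$. For $a,c\in\Gamma'$ with $c\ge\max(0,-a)$, let
\[\begin{pmatrix}a&a+c\\-\infty&0\end{pmatrix}e_x=\begin{cases}e_{x+a}&\text{if }x\ge c,\\0&\text{if }x<c.\end{cases}\]
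This is an action, since on both sides $(a,c)$ followed by $(a',c')$ gives $(a+a',\max(c,c'-a))$. Let $S$ be the monoid generated by the four matrices with $a\in\{\pm\alpha,\pm\beta\}$ and $c=\max(0,-a)$.

Any $b\in\Gamma'$ is a sum of terms $\pm\alpha,\pm\beta$. Applying the positive terms first, we get an element of $S$ that sends $e_x$ to $e_{x+b}$ if $x+b\ge0$, and to $0$ otherwise. So any nonzero vector can be sent to a nonzero multiple of $e_0$, and $e_0$ to any $e_x$. Thus $U$ is simple.

An element of $K[S]$ acts by a finite sum $e_x\mapsto\sum_af_a(x)e_{x+a}$, where the $f_a$ are step functions, constant on intervals closed on the left and open on the right. If it does not kill $e_x$, then it has the same coefficients $f_a$ at infinitely many points slightly larger than $x$. The images of the corresponding basis vectors have distinct highest terms. So every nonzero operator coming from $K[S]$ has infinite rank.
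\end{proof}

The finiteness of $\mathcal L$ in Definition~\ref{pl} is needed as well. The right multiplications of the integral Heisenberg group are affine maps of $\Z^3$, but its complex group algebra maps onto a quantum torus that is simple and of infinite dimension.

Finally, two properties of $C_n$ do not extend to the whole class. Irreducible representations need not be monomial \cite{cko}. The Jacobson radical, which is nilpotent for $K[C_n]$ (see \cite{ko}), is in general only locally nilpotent, as the last example shows.

\begin{example}
Let $S\subseteq B\times B$ be generated by $a=(p,q)$, $b=(q,p)$ and $c=(1,p)$. It is piecewise linear, and $K[S]$ acts faithfully on the space with basis $e_{i,j}=e_i\otimes e_j$. The elements $1-ab$ and $1-ba$ project onto the spans of the $e_{0,j}$ and of the $e_{i,0}$, respectively. So
\[x_n=c\,b^n(1-ba)a^n(1-ab)\]
sends $e_{0,n}$ to $e_{0,n+1}$ and kills the other basis vectors. No generator decreases $i+j$, hence $x_nK[S]x_n=0$ and $x_n$ lies in the Jacobson radical. Since $x_n\dotsm x_1x_0\ne0$ for every $n$, the radical is not nilpotent.
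\end{example}

\end{document}
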